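\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\di}{\mathrm d}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\lamin}{\lambda_{\min}}
\newcommand{\hS}{\widehat\Sigma_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The lower tail of sample covariance matrices for arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest eigenvalue of the sample covariance matrix $\hS$ of $n$ i.i.d.\ vectors in $\R^d$, for all $n\geq d\geq2$ and without small-ball assumptions. Let $m=n-d+1$.
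First, every isotropic distribution satisfies $\P(\lamin(\hS)\leq t\,m^2/n^2)\geq(ct)^{m/2}$ for $t\in(0,1]$, with an absolute constant $c$. This reverses the Rudelson--Vershynin inequality for arbitrary i.i.d.\ rows. The exponent and the scale are both optimal, since Gaussian vectors attain them.
Second, we give matching upper and lower bounds for each individual distribution. For $n\geq2d$, the Laplace transform of the smallest singular value is determined, up to exponential factors and a constant rescaling, by distances to a single random hyperplane. This gives a necessary and sufficient condition for a tail bound with a prescribed exponent. At every aspect ratio, the negative $L^q$ norms with $q\asymp m$ are given by an explicit integral, up to absolute constants.
These results strengthen the lower and upper tail bounds of Mourtada.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent copies of a random vector $X\in\R^d$, with $n\geq d\geq2$, and set
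\[
S_n=\sum_{i=1}^nX_iX_i^\top,\qquad \hS=\frac1nS_n,\qquad m=n-d+1 .
\]
In linear regression with covariates $X_i$ and independent $\mathcal N(0,\sigma^2)$ noise, the error of the least squares estimator has conditional law $\mathcal N(0,\sigma^2S_n^{-1})$. Its moments and high quantiles therefore depend on the probability that $\lamin(\hS)$ is very small.

Mourtada \cite{Mou} bounded this probability from both sides when $\E[XX^\top]=I_d$. His Proposition~4 states that, for every such distribution,
\begin{equation}\label{eq:old-lower}
\P(\lamin(\hS)\leq t)\geq(0.025\,t)^{n/2},\qquad t\in(0,1).
\end{equation}
His Theorem~4 assumes the small-ball condition
\begin{equation}\label{eq:sb}
\sup_{\|\theta\|=1}p_t(\theta)\leq(C_0t)^\alpha\quad\text{for all }t>0,\qquad\text{where }p_t(\theta)=\P(|\ip\theta X|\leq t),
\end{equation}
with $C_0\geq1$ and $\alpha\in(0,1]$. It concludes that, for $n\geq6d/\alpha$,
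\begin{equation}\label{eq:old-upper}
\P(\lamin(\hS)\leq t)\leq(3C_0^4e^{1+9/\alpha}\,t)^{\alpha n/6}.
\end{equation}

These two bounds leave two questions open. The first is how light the lower tail can be. The bound \eqref{eq:old-lower} does not depend on $d$. For square matrices it decays like $t^{n/2}$, whereas the Gaussian tail decays like $t^{1/2}$. The second is what the tail is for a given distribution. Condition \eqref{eq:sb} only records the worst direction, and this does not determine the exponent of the tail (Remark~\ref{rem:example}). This paper addresses both questions.

\subsection{Summary of contributions}

\begin{enumerate}
\item We prove the optimal form of \eqref{eq:old-lower}, for all $n\geq d\geq2$ and with no moment assumption (Theorem~\ref{thm:universal}). Up to an absolute constant in the scale, no isotropic distribution has a lighter lower tail than the Gaussian one.
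\item We replace \eqref{eq:old-upper} by a two-sided comparison that needs no small-ball condition (Theorem~\ref{thm:hyperplane}). It shows that an averaged version of \eqref{eq:sb} is equivalent to a tail of order $t^{\alpha m/2}$, with the same $\alpha$ in both directions (Corollary~\ref{cor:equivalence}). The constants are dimension-free when $n/m$ is bounded.
\item For all aspect ratios, including square matrices, we express $\E[\lamin(\hS)^{-q}]$ as an explicit integral, up to a factor $C^{m+q}$ (Theorem~\ref{thm:formula}).
\end{enumerate}

\subsection{Related work}

Lower bounds on $\lamin(\hS)$ under weak assumptions were obtained for tall matrices in \cite{KM,Oli}, and \cite{Mou} extended them to all confidence levels. For i.i.d.\ standardized sub-Gaussian entries, Rudelson and Vershynin \cite{RV09} proved $\P(\lamin(\hS)\leq t\,m^2/n^2)\leq(Ct)^{m/2}+e^{-cn}$. Versions for other ensembles appear in \cite{DF,FLM,Tik}. Upper bounds on the typical size of small singular values are also known for independent entries; see \cite{RV08,PF}.

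Less is known about lower bounds on the tail for general rows. Apart from \eqref{eq:old-lower}, the closest result we know is due to Gregoratti and Maran \cite{GM}. For square matrices with i.i.d.\ rows, they show that $\liminf_{t\to0}t^{-1/2}\P(\lamin(\hS)\leq t)>0$. Their constant depends on the dimension and on the distribution, and they point out that their method does not cover rectangular matrices. Theorem~\ref{thm:universal} removes these restrictions.

The comparison with hyperplanes spanned by sample points comes from volume sampling \cite{DRVW,DW}, as does our use of the Cauchy--Binet formula. The deterministic form of this comparison loses a factor $\sqrt d$ in the singular value. Theorem~\ref{thm:hyperplane} uses independence to replace this factor by $4n/m$. Our determinant weights are in the spirit of Kac--Rice formulas \cite{AW}. We also use the classical decomposition of zonotopes \cite{She} and Schoenberg's observation on positive definite kernels \cite{Sch}.

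\paragraph{Notation.}
The letters $c,C$ denote positive absolute constants that may change from line to line, while $c_1,c_2$ are fixed absolute constants. The law of $X$ is \emph{non-degenerate} if it gives no mass to any linear hyperplane. We write $S_i=\sum_{l\leq i}X_lX_l^\top$, with $\tr(S_i^{-1})=+\infty$ when $S_i$ is singular. The letter $g$ denotes a standard Gaussian variable independent of the sample.

\section{Bounds on the lower tail for every design}

\subsection{The optimal distribution-independent lower bound}

\begin{theorem}\label{thm:universal}
There is an absolute constant $c>0$ with the following property. Let $n\geq d\geq2$, and let $X$ satisfy $\P(\|X\|^2\leq2d)\geq1/2$. Then, for every $t\in(0,1]$,
\begin{equation}\label{eq:universal}
\P\Big(\lamin(\hS)\leq t\,\frac{m^2}{n^2}\Big)\geq(ct)^{m/2}.
\end{equation}
\end{theorem}

The hypothesis only fixes the scale. Every distribution satisfies it after a dilation, and isotropic distributions satisfy it by Markov's inequality. In particular, $\E[\lamin(\hS)^{-q}]=+\infty$ for every distribution as soon as $q\geq m/2$. The corresponding threshold in \cite[Corollary~4]{Mou} is $n/2$.

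\begin{remark}[Optimality]
For $X\sim\mathcal N(0,I_d)$, the probability in \eqref{eq:universal} is at most $(e^2t)^{m/2}$; see \cite{CD} or \cite[Proposition~A.3]{HMT}. Hence only the value of $c$ can be improved.
\end{remark}

\paragraph{Idea of the proof.}
We look for a long vector $z$ with $|\ip z{X_i}|\leq1$ for all $i$, and we weight such vectors by the square root of a sample determinant. A vector of length about $r$ is first found for a subsample. A volume bound shows that a new observation satisfies the constraint with probability at least $c/r$, and each new observation increases the weight by a factor $\sqrt{n/m}$. This produces the probability in \eqref{eq:universal}. However, the vector $z$ itself only gives $\lamin(S_n)\lesssim n/r^2$. A positive definiteness argument, which uses that the rows are i.i.d., improves $n$ to $m$.

\subsection{Matching bounds for a given distribution}

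Let $X$ be non-degenerate, let $\Theta$ be a unit normal to $X_1,\dots,X_{d-1}$, and set
\[
s=\lamin(S_n)^{1/2},\qquad R=\Big(\sum_{i=d}^n\ip\Theta{X_i}^2\Big)^{1/2},\qquad\kappa=\frac nm .
\]
Given $\Theta$, the variable $R^2$ is a sum of $m$ i.i.d.\ terms. Clearly $s\leq R$, and the next theorem provides a converse.

\begin{theorem}\label{thm:hyperplane}
Let $n\geq d\geq2$ and let $X$ be non-degenerate. For all $u,q>0$,
\begin{gather}
\E[e^{-uR}]\leq\E[e^{-us}]\leq(10\kappa)^m\,\E[e^{-uR/(4\kappa)}],\label{eq:laplace}\\
\E[R^{-2q}]\leq\E[\lamin(S_n)^{-q}]\leq(10\kappa)^m(4\kappa)^{2q}\,\E[R^{-2q}].\label{eq:moments}
\end{gather}
\end{theorem}

If $n\geq2d$ then $\kappa\leq2$. In that case the $L^q$ norms of $\lamin(S_n)^{-1}$ and $R^{-2}$ agree up to constant factors for $q\asymp n$, whatever the distribution. The theorem also identifies the condition that should replace \eqref{eq:sb}.

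\begin{corollary}\label{cor:equivalence}
In the setting of Theorem~\ref{thm:hyperplane}, let $\alpha\in(0,1]$ and consider the properties
\begin{align}
\E[p_t(\Theta)^m]^{1/m}&\leq(C_0t)^\alpha&&\text{for all }t>0,\label{eq:avg}\\
\P(\lamin(\hS)\leq t)&\leq(C't)^{\alpha m/2}&&\text{for all }t>0.\label{eq:tail}
\end{align}
Then \eqref{eq:avg} implies \eqref{eq:tail} with $C'=240\,\alpha^{-1}\kappa^3(15\kappa)^{2/\alpha}C_0^2$. Conversely, \eqref{eq:tail} implies \eqref{eq:avg} with $C_0=\sqrt{C'}$.
\end{corollary}

Condition \eqref{eq:sb} implies \eqref{eq:avg}. Thus, compared with \eqref{eq:old-upper}, the hypothesis is weaker, the exponent is larger, and all $n\geq d$ are allowed.

\begin{remark}[The averaged condition is strictly weaker]\label{rem:example}
Let $X$ have independent coordinates, all standard Gaussian except the first, which satisfies $\P(|X^1|\leq t)\asymp t^a$ near $0$ with $m/n<a<1$. Then \eqref{eq:sb} fails for $\alpha>a$.
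Now $\tr(S_n^{-1})$ is the sum of the inverse squared distances from each column of the data matrix to the span of the others. For a Gaussian column this distance has law $\chi_m$. For the first column $V$ it has the law of $\|V\|\sqrt B$, with $B\sim\mathrm{Beta}(\frac m2,\frac{d-1}2)$ independent of $V$. Since $an>m$, we have $\E\|V\|^{-m}<\infty$. Therefore \eqref{eq:tail}, and hence \eqref{eq:avg}, holds with $\alpha=1$ for some finite constant.
\end{remark}

\subsection{Negative moments at every aspect ratio}

The constants in Theorem~\ref{thm:hyperplane} deteriorate for nearly square matrices. A different formula avoids this loss. For a $d\times2$ matrix $Z$ with Frobenius norm $\|Z\|$, let
\[
\varphi(Z)=\E\big[e^{-\|Z^\top X\|^2/2}\big],\qquad M(Z)=\E\big[XX^\top e^{-\|Z^\top X\|^2/2}\big].
\]

\begin{theorem}\label{thm:formula}
Let $n\geq d\geq2$ and let $X$ be non-degenerate, with $\E\|X\|^2<\infty$. For $q>0$, set
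\[
\mathcal I_q=\frac1{2^q\,\Gamma(1+q)}\cdot\frac{n!}{(n-d)!\,(2\pi)^d}\int_{\R^{d\times2}}\|Z\|^{2q}\,\varphi(Z)^{n-d}\det M(Z)\,\di Z .
\]
Then $C^{-(m+q)}\,\mathcal I_q\leq\E[\lamin(S_n)^{-q}]\leq\mathcal I_q$, where $C$ is an absolute constant.
\end{theorem}

The lower bound rests on the following by-product of the proof of Theorem~\ref{thm:universal}. It replaces the factor $d$ in the inequality $\tr(S_n^{-1})\leq d/\lamin(S_n)$ by a multiple of $m$, in the sense of tails.

\begin{proposition}\label{prop:trace}
For $n\geq d\geq2$, every random vector $X$ and every $\tau>0$,
\[
\P\big(\tr(S_n^{-1})>\tau\big)\leq C^m\,\P\big(\lamin(S_n)\leq Cm/\tau\big).
\]
\end{proposition}

\begin{remark}[Least squares]
Let $X$ be isotropic and non-degenerate, and let the noise be $\mathcal N(0,\sigma^2)$. The excess risk $\mathcal E$ of least squares stochastically dominates $\sigma^2g^2/\lamin(S_n)$. Since $\P(g^2\geq m)\geq c^m$, Theorem~\ref{thm:universal} gives
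\[
\P\Big(\mathcal E\geq\frac{\sigma^2n}{t\,m}\Big)\geq(ct)^{m/2},\qquad t\in(0,1].
\]
Least squares is minimax for the quantiles of the excess risk in this model \cite{EME}. So this is a minimax lower bound at high confidence, valid for every design.
\end{remark}

\section{Proof of Theorem~\ref{thm:universal}}\label{sec:universal}

\subsection{Reduction to bounded vectors with a density}

Suppose that the theorem holds whenever $\|X\|^2\leq d$ almost surely. For general $X$, let $J=\{i\leq n:\|X_i\|^2>2d\}$. With probability at least $2^{-(m+2)}$, the set $J$ contains none of the last $m+1$ indices and at most half of the first $d-2$.

Condition on such a set $J$ and on $(X_i)_{i\in J}$. Choose a subspace of dimension $d'=d-|J|\geq d/2+1$ orthogonal to these vectors. Project the other $n'=n-|J|\geq n/2$ vectors onto it and divide them by $2$. The resulting vectors are i.i.d.\ with squared norm at most $d'$, and $n'-d'+1=m$. Hence $\lamin(S_n)\leq4tm^2/n'\leq8tm^2/n$ with conditional probability at least $(ct)^{m/2}$. This proves the general case, with a smaller $c$.

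Next, the event in \eqref{eq:universal} is closed. By the portmanteau theorem, we may replace $X$ by $(1-\eta)X+\eta Y$, where $Y$ is independent and uniform in the unit ball, and let $\eta\to0$. For the rest of this section, \emph{$X$ has a density and $\|X\|^2\leq d$.}

\subsection{A compactly supported smoothing distribution}

Let $h(t)=\cos^2(\pi t/2)\,\ind(|t|<1)$, so that $\int h=1$. To vectors $a_1,\dots,a_p$ spanning $\R^d$ we associate
\[
T=\sum_{i=1}^pa_ia_i^\top,\qquad K(z)=\prod_{i=1}^ph(\ip{a_i}z),\qquad W(z)=\det(T)^{1/2}K(z),\qquad N=\int_{\R^d}W .
\]
Let $\Q$ be the probability measure with density $W/N$. It is even and log-concave.

We use the following standard facts on log-concave measures \cite{BGVV,BL}. Marginals are log-concave. An even log-concave density on $\R$ with variance $v^2$ is at most $C/v$ everywhere, and at least $c/v$ on $[-cv,cv]$. Borell's lemma gives $\E\|z\|^4\leq C(\E\|z\|^2)^2$. Finally, by the Brascamp--Lieb inequality, a density $e^{-U}$ on a convex set with $\nabla^2U\succcurlyeq H\succ0$ has covariance at most $H^{-1}$.

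\begin{lemma}\label{lem:smoothing}
The following hold.
\begin{enumerate}
\item[(i)] The covariance of $\Q$ lies between $\pi^{-2}T^{-1}$ and $2\pi^{-2}T^{-1}$.
\item[(ii)] $c^{p-d}\leq N\leq C^{p-d}$.
\item[(iii)] $\Q\big(c\,\tr(T^{-1})\leq\|z\|^2\leq C\,\tr(T^{-1})\big)\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $(-1,1)$, let $\gamma=(-\log h)''=\pi^2/(2h)$. The function $U=-\log K$ has Hessian $\sum_i\gamma(\ip{a_i}z)a_ia_i^\top\succcurlyeq\pi^2T/2$, which gives the upper bound.

For $a_i\neq0$, the density of $\ip{a_i}z$ under $\Q$ is $h$ times an even log-concave function. That function is nonincreasing in $|t|$, while $\gamma$ is nondecreasing in $|t|$. Chebyshev's association inequality therefore gives $\E_\Q\gamma(\ip{a_i}z)\leq\int\gamma h=\pi^2$. Since $K$ has compact support and a Lipschitz gradient, integration by parts gives
\[
\E_\Q[z\,\nabla U^\top]=I_d,\qquad\E_\Q[\nabla U\,\nabla U^\top]=\E_\Q[\nabla^2U]\preccurlyeq\pi^2T .
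\]
The lower bound follows from the Cauchy--Schwarz inequality.

(ii) If $p=d$, then $N=1$ by a change of variables. Adding a vector $a$ to a spanning family multiplies $N$ by $\sqrt{1+\ell}\;\E_\Q h(\ip az)$, where $\ell=a^\top T^{-1}a$. By (i), the variable $\ip az$ is even and log-concave with variance of order $\ell$. The density bounds recalled above show that the factor lies in $[c,C]$.

(iii) By (i), $\E_\Q\|z\|^2$ is of order $\tr(T^{-1})$. Apply Borell's lemma together with the Paley--Zygmund and Markov inequalities.
\end{proof}

Fix $r>0$. We add an auxiliary row $X_0=\xi/r$, where $\xi\sim\mathcal N(0,I_d)$ is independent of the sample. For $d-1\leq i\leq n$, the vectors $X_0,\dots,X_i$ span $\R^d$ almost surely. Denote the associated objects by $T_i,K_i,W_i,N_i,\Q_i$, and let
\[
w_i(z)=\E[W_i(z)],\qquad\phi(z)=\E[h(\ip Xz)].
\]
By Lemma~\ref{lem:smoothing}(ii), every Borel set $\Omega\subset\R^d$ satisfies
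\begin{equation}\label{eq:Qw}
\E[\Q_i(\Omega)]\leq C^{i+1-d}\int_\Omega w_i .
\end{equation}

\subsection{Control of the mass far from the origin}

\begin{lemma}\label{lem:chain}
For $d-1\leq i<n$ and $z\in\R^d$, we have $w_{i+1}(z)\geq\sqrt{n/m}\;\phi(z)\,w_i(z)$.
\end{lemma}

\begin{proof}
Write $T=T_{i+1}$ and $T^{(l)}=T-X_lX_l^\top$. The numbers $X_l^\top T^{-1}X_l$, $0\leq l\leq i+1$, lie in $[0,1]$ and sum to $d$. Hence
\[
\sum_{l=1}^{i+1}\det T^{(l)}=\det T\sum_{l=1}^{i+1}\big(1-X_l^\top T^{-1}X_l\big)\leq(i+2-d)\det T .
\]
By Cauchy--Schwarz, $\sum_{l=1}^{i+1}(\det T^{(l)})^{1/2}\leq\sqrt{(i+1)(i+2-d)}\,(\det T)^{1/2}$. Multiply by $K_{i+1}(z)$ and take expectations. Each term on the left gives $\phi(z)w_i(z)$, because $X_l$ is independent of $T^{(l)}$. It remains to note that $(i+1)/(i+2-d)\geq n/m$.
\end{proof}

\begin{lemma}\label{lem:far}
There is an absolute constant $c_1\in(0,1)$ such that, for $r\geq\sqrt{n/m}$,
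\[
\int_{\|z\|\geq c_1r}w_n\geq\Big(\frac{c\sqrt{n/m}}r\Big)^m .
\]
\end{lemma}

\begin{proof}
\emph{Choice of a subsample.}
Let $I$ be the largest $i\in\{d-1,\dots,n\}$ with $\tr(S_i^{-1})\geq r^2$. It exists because $S_{d-1}$ is singular. We claim that, given the sample, with probability at least $1/24$ over $\xi$,
\begin{equation}\label{eq:crossing}
\tr(T_I^{-1})\geq r^2/49,\qquad\text{and}\qquad\tr(T_I^{-1})\leq194\,r^2\ \text{ if }I<n .
\end{equation}
Suppose first that $I\geq d$. Let $G=S_I^{-1}$ and $\tau=\tr(G)\geq r^2$. By the Sherman--Morrison formula,
\[
\tr(T_I^{-1})=\frac{r^2\tau+V'}{r^2+V},\qquad V=\xi^\top G\xi,\qquad V'=\tau V-\xi^\top G^2\xi\geq0 .
\]
We have $\E V=\tau$ and $\E V^2\leq3\tau^2$, so $\P(V\geq\tau/2)\geq1/12$ by the Paley--Zygmund inequality. Two applications of Markov's inequality then show that $\tau/2\leq V\leq48\tau$ and $V'\leq48\,\E V'$ hold together with probability at least $1/24$. This gives the first bound in \eqref{eq:crossing}.

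If $I<n$, eigenvalue interlacing gives $\tau-\lambda_{\max}(G)\leq\tr(S_{I+1}^{-1})<r^2$. Hence $\E V'=\tau^2-\tr(G^2)\leq2\tau r^2$, which gives the second bound. When $I=d-1$, apply the same argument to $G=(S_I+\eta I_d)^{-1}$ and let $\eta\to0$. This proves the claim.

Now draw $\zeta$ from $\Q_I$, given the sample and $\xi$. By \eqref{eq:crossing} and Lemma~\ref{lem:smoothing}(iii), there is an absolute $c_1\in(0,1)$ such that, with probability at least $c_1$,
\begin{equation}\label{eq:zeta}
\|\zeta\|\geq c_1r,\qquad\text{and}\qquad\|\zeta\|\leq r/c_1\ \text{ if }I<n .
\end{equation}

\emph{A lower bound on $\phi(\zeta)$.}
For $i\geq d-1$ we have $\tr(S_i)\leq id$ and $d\leq2i$; the latter uses $d\geq2$. Since $r\geq1$, Maclaurin's inequalities give
\[
\E_\xi[\det T_i]=\det S_i+r^{-2}\tr(\mathrm{adj}\,S_i)\leq i^d\,\ind(i\geq d)+r^{-2}d\,i^{d-1}\leq3\,i^dr^{2(i-d)} .
\]
Bounding $h(\ip{X_0}z)$ by $1$, we obtain $w_i(z)\leq\sqrt3\,i^{d/2}r^{i-d}\phi(z)^i$. The ball of radius $r/c_1$ has volume at most $(Cr/\sqrt d)^d$, and $(i/d)^d\leq e^i$. Therefore \eqref{eq:Qw} shows that, for any $c_2\in(0,1)$,
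\[
\P\big(I=i,\ \|\zeta\|\leq r/c_1,\ \phi(\zeta)<c_2/r\big)\leq(Cc_2)^i .
\]
Fix $c_2$ so small that the sum of these bounds over $i\geq1$ is at most $c_1/2$.

\emph{Adding the remaining observations.}
Let $\Omega_n=\{\|z\|\geq c_1r\}$, and let $\Omega_i=\Omega_n\cap\{\phi\geq c_2/r\}$ for $i<n$. By \eqref{eq:zeta} and the choice of $c_2$, we have $\P(\zeta\in\Omega_I)\geq c_1/2$. The index $I$ takes $m+1$ values, so \eqref{eq:Qw} yields an index $i$ with $\int_{\Omega_i}w_i\geq c^m$. Since $n-i\leq m$ and $c_2\sqrt{n/m}/r\leq1$, Lemma~\ref{lem:chain} gives $w_n\geq(c_2\sqrt{n/m}/r)^m\,w_i$ on $\Omega_i$. Integrating over $\Omega_i\subset\Omega_n$ concludes the proof.
\end{proof}

\subsection{From long vectors to a small eigenvalue}

In this subsection we write $T,K,W$ for $T_n,K_n,W_n$, and $r>0$ is arbitrary. Let $A$ be the matrix with rows $X_0,\dots,X_n$. For $z\neq0$, define
\begin{equation}\label{eq:Delta}
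\Delta(z)=\min_{y\perp z}\|A(z+y)\|,\qquad\text{so that}\qquad\Delta(z)^2\geq\lamin(T)\|z\|^2\geq\lamin(S_n)\|z\|^2 .
\end{equation}

\begin{lemma}\label{lem:psd}
For every $z\neq0$, we have $\E[W(z)\Delta(z)]\leq6m\,\E[W(z)/\Delta(z)]$.
\end{lemma}

\begin{proof}
Fix $z$. Let $x_l$ be the projection of $X_l$ onto $z^\perp$, and let $D^2$ be the determinant of $\sum_{l=0}^nx_lx_l^\top$ on $z^\perp$. The Schur complement formula gives $\det(T)^{1/2}=D\Delta/\|z\|$. It therefore suffices to prove
\begin{equation}\label{eq:psd}
\E[DK\Delta^2]\leq6m\,\E[DK].
\end{equation}

Let $a=Az\in\R^{n+1}$, and let $P$ be the orthogonal projection of $\R^{n+1}$ onto the orthogonal complement of $A(z^\perp)$. Then $\tr(P)=m+1$ and $\Delta=\|Pa\|$. When $K\neq0$, all coordinates of $a$ lie in $[-1,1]$. Separating the coordinate $a_0$, we then get
\begin{equation}\label{eq:expand}
\Delta^2\leq2+2(m+1)+2\sum_{1\leq l\neq l'\leq n}P_{ll'}a_la_{l'} .
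\end{equation}

We show that $\E[DKP_{12}a_1a_2]\leq0$. Condition on all rows except $X_1$ and $X_2$. The operator $\Lambda=\sum_{l\neq1,2}x_lx_l^\top$ is almost surely invertible on $z^\perp$, because it involves $n-1\geq d-1$ independent vectors with densities. For $l=1,2$, let
\[
y_l=\Lambda^{-1/2}x_l,\qquad\tilde y_l=y_l/\sqrt{1+\|y_l\|^2},
\]
and let $B=I_2+(\ip{y_l}{y_{l'}})_{l,l'\in\{1,2\}}$. Then $D^2=\det\Lambda\cdot\det B$. By the Woodbury formula, the block of $P$ indexed by $\{1,2\}$ is $B^{-1}$. With $\omega=\ip{\tilde y_1}{\tilde y_2}\in(-1,1)$, this gives
\[
-DP_{12}=\sqrt{\det\Lambda}\;\frac\omega{\sqrt{1-\omega^2}}=\sqrt{\det\Lambda}\;\sum_{j\geq0}\binom{2j}j4^{-j}\omega^{2j+1}.
\]
Since $X_1$ and $X_2$ are conditionally i.i.d., the conditional expectation $\E'$ satisfies
\[
\E'\big[a_1h(a_1)\,a_2h(a_2)\,\omega^{2j+1}\big]=\big\|\E'\big[a_1h(a_1)\,\tilde y_1^{\otimes(2j+1)}\big]\big\|^2\geq0 .
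\]
The series may be integrated term by term, because its terms have the same sign and $|DP_{12}|\leq D$ is integrable. The remaining factors of $K$ are nonnegative and do not involve $X_1,X_2$. This proves the claimed inequality.

By symmetry the same holds for every pair in \eqref{eq:expand}. Since $2m+4\leq6m$, we obtain \eqref{eq:psd}.
\end{proof}

\begin{lemma}\label{lem:eigenvalue}
For every $\rho>0$, we have $\int_{\|z\|\geq\rho}w_n\leq C^m\,\P(\lamin(S_n)\leq12m/\rho^2)$.
\end{lemma}

\begin{proof}
Let $F$ be the event on the right, and let $f(z)=(\rho/\|z\|)\,\ind(\|z\|\geq\rho)$. Let $\lambda=\lamin(T)$, with unit eigenvector $e$. By \eqref{eq:Delta},
\[
\frac{f(z)}{\Delta(z)}\leq\frac{2\rho\,\lambda^{-1/2}}{\rho^2+\ip ez^2}.
\]
By Lemma~\ref{lem:smoothing}(i), the density of $\ip ez$ under $\Q_n$ is at most $C\lambda^{1/2}$. Hence, almost surely,
\begin{equation}\label{eq:surface}
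\int fW/\Delta\leq CN_n\leq C^m .
\end{equation}
We may thus multiply the inequality of Lemma~\ref{lem:psd} by $f$ and integrate in $z$, which gives
\[
\E\int f\,\Big(\Delta-\frac{6m}\Delta\Big)W\leq0 .
\]
Outside $F$, \eqref{eq:Delta} gives $\Delta(z)^2\geq12m\|z\|^2/\rho^2$. For $\|z\|\geq\rho$ this implies $f\,(\Delta-6m/\Delta)\geq f\Delta/2\geq1$. On $F$, the integral is at least $-6mC^m$ by \eqref{eq:surface}. It follows that
\[
\E\Big[\ind_{F^c}\int_{\|z\|\geq\rho}W\Big]\leq6mC^m\,\P(F).
\]
The remaining contribution is at most $\E[\ind_FN_n]\leq C^m\P(F)$.
\end{proof}

\subsection{Conclusion of the proof}

Given $t\in(0,1]$, let $r^2=12n/(c_1^2mt)$, which is at least $n/m$. Apply Lemma~\ref{lem:eigenvalue} with $\rho=c_1r$, and then Lemma~\ref{lem:far}:
\[
\P\Big(\lamin(S_n)\leq\frac{t\,m^2}n\Big)\geq C^{-m}\Big(\frac{c\sqrt{n/m}}r\Big)^m\geq(ct)^{m/2}.
\]
This is \eqref{eq:universal}. \qed

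\section{Proof of Theorem~\ref{thm:hyperplane}}

Let $k=d-1$, so that $n=k+m$. We first compare least squares with interpolation, for data $(x,a)\in\R^k\times\R$. Given $k$ such pairs, let $D=|\det(x_1,\dots,x_k)|$. When $D>0$, let $\bar b\in\R^k$ be their \emph{interpolant}, defined by $\ip{\bar b}{x_i}=a_i$ for $i\leq k$.

\subsection{Many interpolants have small error}

\begin{lemma}\label{lem:zonotope}
Let $\nu$ be a finitely supported probability measure on $\R^k\times\R$, and let $L(b)=\int|a-\ip bx|\,\di\nu$. For every $\delta\in(0,1)$,
\[
\int D\,\ind\big(L(\bar b)\leq2L(0)/\delta\big)\,\di\nu^{\otimes k}\geq(1-\delta)^k\int D\,\di\nu^{\otimes k}.
\]
\end{lemma}

\begin{proof}
Let $(x_j,a_j)$ be the atoms of $\nu$ and $\nu_j$ their masses. We may assume that the $x_j$ span $\R^k$, since otherwise both sides vanish. The zonotope $\mathcal Z=\sum_j\nu_j[-x_j,x_j]$ has support function $b\mapsto\int|\ip bx|\,\di\nu$. By the volume formula for zonotopes \cite{She}, its volume is $\frac{2^k}{k!}\int D\,\di\nu^{\otimes k}$.

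Let $y\in(1-\delta)\mathcal Z$. Then $\ip yb\leq(1-\delta)(L(b)+L(0))$ for all $b$. Hence $L-\ip y\cdot$ is coercive and has a minimizer $b$, for which $y\in\partial L(b)$. Comparing with the value at $0$ gives $L(b)\leq2L(0)/\delta$. So $(1-\delta)\mathcal Z$ is covered by the subdifferentials $\partial L(b)$ at points with $L(b)\leq2L(0)/\delta$.

The set $\partial L(b)$ depends only on the signs of the residuals $a_j-\ip b{x_j}$, so there are finitely many such sets. It is a translate of the zonotope generated by the atoms with zero residual. Its volume is therefore $\frac{2^k}{k!}\int D\,\ind(\bar b=b)\,\di\nu^{\otimes k}$. Summing these volumes proves the lemma.
\end{proof}

\subsection{Least squares and interpolation}

\begin{lemma}\label{lem:regression}
Let $(x_i,a_i)_{i\leq n}$ be i.i.d.\ in $\R^k\times\R$, with $x_1$ non-degenerate. Let $\bar b$ be the interpolant of the first $k$ pairs, and let $\eps=1/(4\kappa)$. Then
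\[
\E\exp\Big(-\min_b\sum_{i=1}^n(a_i-\ip b{x_i})^2\Big)\leq(10\kappa)^m\,\E\exp\Big(-\eps^2\sum_{i>k}(a_i-\ip{\bar b}{x_i})^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $(x_1,a_1)$, and let $B=\sum_{i\leq n}x_ix_i^\top$. We prove the inequality for every finitely supported $\mu$, with $\ind(\det B>0)$ inserted on the left and $\ind(D>0)$ on the right. The lemma then follows by weak approximation, since both integrands are bounded and are continuous wherever $D>0$.

Write $e_b(x,a)=a-\ip bx$, and let
\[
\varphi_1(b)=\int e^{-e_b^2}\,\di\mu,\qquad\varphi_\eps(b)=\int e^{-\eps^2e_b^2}\,\di\mu,\qquad H(b)=\pi^{-k/2}D\prod_{i\leq k}e^{-e_b(x_i,a_i)^2}.
\]
By Gaussian integration, $\int H(b)\,\di b=\ind(D>0)$. For the same reason, the integrand on the left equals
\[
\pi^{-k/2}\det(B)^{1/2}\int_{\R^k}\prod_{i\leq n}e^{-e_b(x_i,a_i)^2}\,\di b .
\]
By the Cauchy--Binet formula, $\det(B)^{1/2}$ is at most the sum of the absolute values of the $\binom nm$ minors of order $k$ of $(x_1,\dots,x_n)$. The left-hand side is therefore at most
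\begin{equation}\label{eq:minors}
\binom nm\int\varphi_1(b)^m\,\E[H(b)]\,\di b .
\end{equation}

Fix $b$, and let $\nu=e^{-e_b^2}\mu/\varphi_1(b)$ and $\delta=m/n=4\eps$. Let $F_b$ be the event that $D>0$ and $2\eps\int|e_{\bar b}|\,\di\nu\leq\int|e_b|\,\di\nu$. Apply Lemma~\ref{lem:zonotope} to the law of $(x,e_b(x,a))$ under $\nu$. The interpolant of these shifted data is $\bar b-b$, and its residual is $e_{\bar b}$. We obtain
\[
\E[H(b)\ind_{F_b}]\geq(k/n)^k\,\E[H(b)]\geq e^{-m}\,\E[H(b)].
\]

Next, $e^{v^2-w^2}\geq\frac34+v-2w$ for all $v,w\geq0$. Indeed, if $v\geq w$, the left side is at least $1+(v-w)^2\geq\frac34+v-w$. If $v<w$, it is at least $e^{-w^2}\geq1-w$. Hence, on $F_b$,
\[
\varphi_\eps(\bar b)=\varphi_1(b)\int\exp\big(e_b^2-\eps^2e_{\bar b}^2\big)\,\di\nu\geq\tfrac34\,\varphi_1(b).
\]
The last two displays give $\varphi_1(b)^m\,\E[H(b)]\leq(4e/3)^m\,\E[H(b)\varphi_\eps(\bar b)^m]$. Insert this into \eqref{eq:minors} and integrate in $b$. Since $\binom nm\leq(e\kappa)^m$ and $4e^2/3\leq10$, the result is at most $(10\kappa)^m\,\E[\ind(D>0)\varphi_\eps(\bar b)^m]$. By independence, this is the right-hand side.
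\end{proof}

\subsection{Conclusion of the proof}

The lower bounds follow from $s\leq R$. For the upper bounds, fix $v\neq0$ and a point $z_0$ of the affine hyperplane $\mathcal H=\{z:\ip vz=u/\sqrt2\}$. Let $x_i$ be the projection of $X_i$ onto $v^\perp$, whose law is non-degenerate, and let $a_i=\ip{z_0}{X_i}$. As $b$ ranges over $v^\perp$, the point $z_0-b$ ranges over $\mathcal H$, and $a_i-\ip b{x_i}=\ip{z_0-b}{X_i}$.

The minimum of $z^\top S_nz$ on $\mathcal H$ is $u^2/(2v^\top S_n^{-1}v)$. The point of $\mathcal H$ orthogonal to $X_1,\dots,X_{d-1}$ is $u\Theta/(\sqrt2\ip v\Theta)$. Lemma~\ref{lem:regression} thus reads
\[
\E\exp\Big(-\frac{u^2}{2\,v^\top S_n^{-1}v}\Big)\leq(10\kappa)^m\,\E\exp\Big(-\frac{\eps^2u^2R^2}{2\ip v\Theta^2}\Big).
\]
If $e$ is a unit eigenvector for $\lamin(S_n)$, then $v^\top S_n^{-1}v\geq\ip ve^2/s^2$. Now average over an independent $v\sim\mathcal N(0,I_d)$, using on both sides the identity
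\begin{equation}\label{eq:levy}
\E\big[e^{-x^2/(2g^2)}\big]=e^{-x},\qquad x\geq0 .
\end{equation}
This gives \eqref{eq:laplace}. Multiplying \eqref{eq:laplace} by $u^{2q-1}/\Gamma(2q)$ and integrating over $u>0$ gives \eqref{eq:moments}. \qed

\section{Remaining proofs}

\subsection{Proof of Corollary~\ref{cor:equivalence}}

We have $\E[p_t(\Theta)^m]\leq\P(R^2\leq mt^2)\leq\P(\lamin(\hS)\leq t^2)$. This shows that \eqref{eq:tail} implies \eqref{eq:avg}.

Now assume \eqref{eq:avg}, and let $\beta=\alpha m$. For fixed $\theta$ and $\lambda>0$, we have $\E[e^{-\lambda\ip\theta X^2}]=\int_0^\infty e^{-x}p_{\sqrt{x/\lambda}}(\theta)\,\di x$. Minkowski's inequality in $L^m$ and the bound $\Gamma(1+\alpha/2)\leq1$ then give
\[
\E[e^{-\lambda R^2}]\leq(C_0^2/\lambda)^{\beta/2}.
\]
From $|g|^\beta\leq\beta^{\beta/2}e^{g^2/4}$ we get $\E|g|^\beta\leq\sqrt2\,\beta^{\beta/2}$. Hence, by \eqref{eq:levy}, $\E[e^{-uR}]\leq\sqrt2\,(2\beta C_0^2/u^2)^{\beta/2}$ for all $u>0$. Markov's inequality and \eqref{eq:laplace}, with $u=\beta/\sqrt{nt}$, yield
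\[
\P(\lamin(\hS)\leq t)\leq e^\beta\,\E[e^{-us}]\leq\sqrt2\,(10\kappa)^m\big(32e^2\alpha^{-1}\kappa^3C_0^2\,t\big)^{\alpha m/2}.
\]
This is at most $(C't)^{\alpha m/2}$. \qed

\subsection{Proof of Proposition~\ref{prop:trace}}

The event on the left is open and the event on the right is closed. By weak approximation and scaling, we may therefore assume that $X$ has a density and $\|X\|^2\leq d$. With the notation of Section~\ref{sec:universal}, Lemma~\ref{lem:smoothing}(iii), inequality \eqref{eq:Qw} and Lemma~\ref{lem:eigenvalue} give, for every $r>0$,
\[
\P\big(\tr(T_n^{-1})>\tau\big)\leq C^m\int_{\|z\|^2\geq c\tau}w_n\leq C^m\,\P\big(\lamin(S_n)\leq Cm/\tau\big).
\]
As $r\to\infty$, $\tr(T_n^{-1})$ increases to $\tr(S_n^{-1})$, and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:formula}}

Given the sample, let $Z$ have two independent $\mathcal N(0,S_n^{-1})$ columns. By the Cauchy--Binet formula and independence, the unconditional density of $Z$ is
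\[
(2\pi)^{-d}\,\E\Big[\det(S_n)\prod_{i=1}^ne^{-\|Z^\top X_i\|^2/2}\Big]=\frac{n!}{(n-d)!\,(2\pi)^d}\,\varphi(Z)^{n-d}\det M(Z).
\]
Thus $\E\|Z\|^{2q}=2^q\,\Gamma(1+q)\,\mathcal I_q$. Let $\lambda=\lamin(S_n)$. Given the sample, $\|Z\|^2$ dominates $\chi_2^2/\lambda$, and $\E[(\chi_2^2)^q]=2^q\,\Gamma(1+q)$. This proves $\E[\lambda^{-q}]\leq\mathcal I_q$.

In the other direction, Gaussian concentration of the norm gives
\[
\E\big[\|Z\|^{2q}\,\big|\,S_n\big]\leq C^q\big(\tr(S_n^{-1})^q+(1+q)^q\lambda^{-q}\big).
\]
Integrating Proposition~\ref{prop:trace} gives $\E[\tr(S_n^{-1})^q]\leq C^m(Cm)^q\,\E[\lambda^{-q}]$. Hence
\[
\E\|Z\|^{2q}\leq C^{m+q}(m+q)^q\,\E[\lambda^{-q}].
\]
We conclude with the inequality $x^q\leq e^x\,\Gamma(1+q)$ at $x=m+q$. \qed

\section{Conclusion}

For all $n\geq d\geq2$, Gaussian covariates have the lightest lower tail among isotropic designs, up to an absolute constant in the scale. For a given design, power-law tail bounds are characterized by a small-ball condition averaged over hyperplanes spanned by the data.

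Two refinements are not proved here. We do not identify the best constant in Theorem~\ref{thm:universal}. Also, Theorems~\ref{thm:hyperplane} and~\ref{thm:formula} compare Laplace transforms and moments, up to factors exponential in $m$, so they describe large deviations and not the typical value of $\lamin(\hS)$. We do not know whether the pointwise inequality $\P(s\leq t)\leq C^n\,\P(R\leq Ct)$ holds for every design when $n\geq2d$.

\end{document}
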